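\documentclass[letter,twocolumn]{jpsj3}

\usepackage{txfonts}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{bm}

\title{Many-body proof of droplet stabilization by quantum fluctuation in a dipolar hard-sphere Bose gas with a long cutoff radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abst{A path-integral Monte Carlo study [H. Saito, J. Phys. Soc. Jpn. {\bf 85}, 053001 (2016)] indicated that quantum fluctuation stops the collapse of hard-sphere bosons with a cut-off dipole-dipole interaction. We prove this mechanism for a large cutoff radius. For any dipole strength and atom number, the ground-state energy is reduced to a density functional with an explicit error. Just beyond the mean-field threshold, the many-body Hamiltonian has a self-bound liquid state whose energy and density are fixed by the Lee-Huang-Yang term. This state has at least an exponentially long lifetime for the original cutoff, and it is the true ground state for higher-order cutoffs in a range of atom numbers.}

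\begin{document}
\maketitle

In Bose-Einstein condensates of magnetic atoms~\cite{Gries,Lu,Aikawa}, a short-range repulsion competes with the partly attractive dipole-dipole interaction (DDI). When the DDI dominates, the Gross-Pitaevskii (GP) theory predicts collapse. Experiments have instead found long-lived droplets~\cite{Kadau,Barbut}, which remain bound when the trap is removed~\cite{Schmitt}.

The accepted explanation is quantum fluctuation. Petrov~\cite{Petrov} showed for mixtures that the Lee-Huang-Yang (LHY) energy~\cite{Lee} can balance a weak mean-field attraction, and W\"achtler and Santos~\cite{Wachtler} added its dipolar version~\cite{Lima} to the GP equation. Saito~\cite{Saito} tested this picture by path-integral Monte Carlo (PIMC) calculations for 1024 hard spheres, with the DDI cut off at short distances, and obtained a stable cloud resembling the GP-LHY solution. Later Monte Carlo studies dispensed with the cutoff and resolved deviations from the GP-LHY theory~\cite{Macia,Bottcher,Bombin}. These are numerical results at particular parameters.

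On the mathematical side, the dipolar GP energy has been derived without the LHY term~\cite{Triay}, and the GP-LHY functional has been studied as a given model~\cite{Luo,Triay2}. The LHY formula itself is now a theorem for purely repulsive hard spheres~\cite{FS,BBCOS}. We know of no published rigorous derivation of an LHY-stabilized droplet from a many-body Hamiltonian.

In this Letter, we give such a derivation for the Hamiltonian of Ref.~\citen{Saito} and for higher-order versions of its cutoff. Theorem 1 determines the ground-state energy for every dipole strength and atom number. Theorem 2 treats the vicinity of the collapse threshold. It shows that the many-body energy agrees with a GP-LHY energy, gives the binding energy and density of the liquid, and shows that the LHY term is indispensable. Both theorems require a large cutoff radius. They do not cover the cutoff-free problem or the parameters simulated in Ref.~\citen{Saito}.

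We consider $N$ bosons of mass $m$ with dipole moment $\mu$ along $z$ and scattering length $a$. Lengths and energies are measured in units of $a$ and $\hbar^2/(2ma^2)$. In free space the Hamiltonian is
\begin{equation}
H=-\sum_{j=1}^N\nabla_j^2+\sum_{i<j}W(\bm r_i-\bm r_j),
\end{equation}
acting on symmetric functions that vanish when two atoms are closer than $1$. We write $E(N)$ for the bottom of its spectrum and $X=(\bm r_1,\dots,\bm r_N)$ for a configuration. The DDI of Ref.~\citen{Saito}, with cutoff radius $R$, is
\begin{equation}
W_1(\bm r)=6\epsilon\,\frac{1-3z^2/r^2}{\max(r,R)^3},
\end{equation}
where $\epsilon=\epsilon_{dd}=\mu_0\mu^2m/(12\pi\hbar^2a)$. The mean-field collapse threshold is $\epsilon=1$.

The potential $W_1$ is the average, with weight $3t^2dt$ on $0<t<1$, of DDIs set to zero for $r<tR$. This gives
\begin{align}
\hat W_1(\bm k)&=8\pi\epsilon\,(3k_z^2/k^2-1)\,h(kR),\\
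h(x)&=9\,[{\rm Si}(x)-\sin x]/x^3 .
\end{align}
The function $h$ is the Fourier transform of the probability density $(9/4\pi)\ln(1/r)$ on the unit ball. It satisfies $0<h\le1$, $1-h\le Cx^2$, $h\le C(1+x)^{-3}$, and $|xh'|\le C$.

The cutoff is a regularization, and its accuracy can be raised in a standard way. For an integer $p\ge1$, we define $W=W_p$ by replacing $h$ with $h_p=1-(1-h)^p$. The case $p=1$ is the original model. Since $W_p$ is a combination of radial averages of $W_1$, which is harmonic for $r>R$, it equals the true DDI for $r>pR$. It also obeys
\begin{equation}\label{Wb}
|W|\le\frac{C}{\max(r,R)^3},\qquad |\nabla W|\le\frac{C}{r\max(r,R)^3}.
\end{equation}
The inverse transform $\eta$ of $h_p(kR)$ is supported in $r\le pR$ and has $\|\eta\|_2\le CR^{-3/2}$. Throughout, $C$ and $c$ are positive constants depending only on $p$ and on an upper bound for $\epsilon$.

The dipolar energy of a density $\rho\ge0$ is
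\begin{align}\label{D}
D[\rho]&=\frac12\iint\rho(\bm r)W(\bm r-\bm r')\rho(\bm r')\,d\bm r\,d\bm r'\nonumber\\
&=4\pi\epsilon\int\frac{d\bm k}{(2\pi)^3}\left(\frac{3k_z^2}{k^2}-1\right)h_p(kR)|\hat\rho|^2 .
\end{align}
In particular,
\begin{equation}\label{Dlow}
D[\rho]\ge-4\pi\epsilon\int\rho\,(\eta*\rho)\ge-4\pi\epsilon\int\rho^2 .
\end{equation}
We set $W(0)=0$, so that the dipolar term in $H$ is $D$ evaluated on $\sum_j\delta(\bm r-\bm r_j)$.

Let $e(n)$ be the ground-state energy per volume of hard-sphere bosons without the DDI, at density $n$ in the thermodynamic limit. It is convex, vanishes at $n=0$, and does not depend on boundary conditions~\cite{Ruelle,Robinson}. We set $e=\infty$ at and above the close-packing density, which is less than $2$. The one deep input that we use is
\begin{equation}\label{LHY}
e(n)=4\pi n^2\left[1+\gamma\sqrt n+o(\sqrt n)\right],\quad \gamma=\frac{128}{15\sqrt\pi},
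\end{equation}
as $n\to0$. The lower bound is Theorem 1.1 of Fournais and Solovej~\cite{FS}, and the upper bound is Theorem 1.1 of Basti {\it et al.}~\cite{BBCOS}. We define
\begin{equation}
{\cal F}[\rho]=\int e(\rho)+D[\rho],\qquad {\cal F}(N)=\inf_{\int\rho\le N}{\cal F}[\rho].
\end{equation}

{\bf Theorem 1.} {\it For $R\ge10^{19/6}$ and every $N$,
\begin{equation}\label{T1}
|E(N)-{\cal F}(N)|\le CNR^{-6/19}.
\end{equation}
Moreover, ${\cal F}(N)\ge-BN$, and ${\cal F}(N)/N\to-B$ as $N/R^3\to\infty$, where
\begin{equation}
B=\sup_{n>0}\left[4\pi\epsilon n-e(n)/n\right].
\end{equation}
The number $B$ is finite, and it is positive for $\epsilon>1$.}

Thus, for any $\epsilon>1$ and large $R$, a large cloud is self-bound and its binding energy per atom saturates. Replacing $e(n)$ by its mean-field value $4\pi n^2$ would give $B=\infty$.

The proof uses the division into cubes that Lebowitz and Penrose~\cite{LP} and Lieb~\cite{Lieb} introduced for the van der Waals limit; see also Ref.~\citen{GP}. Here the potential is not absolutely integrable, there is no container, and the errors must eventually be smaller than the LHY energy. We therefore keep two accuracy parameters, $0<\theta\le1/10$ and $0<\tau\le1$, and set
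\begin{equation}
s=\tau^{-1/2},\quad \ell=s/\theta,\quad L=\ell+2s+1=\lambda\ell .
\end{equation}
Note that $1<\lambda\le1+3\theta$. We divide space into cubes $\Gamma$ of side $\ell$. If $X$ has $\nu_\Gamma$ atoms in $\Gamma$, let $\rho_X$ be the function equal to $\nu_\Gamma/L^3$ on the dilated cube $\lambda\Gamma$. Then $\int\rho_X=N$.

{\bf Lemma.} {\it Let $R\ge\tau^{-5/6}\theta^{-7/3}$. Every state satisfies $\langle\Psi,H\Psi\rangle\ge\int{\cal G}(X)|\Psi|^2dX$, where
\begin{equation}\label{low}
{\cal G}(X)={\cal F}[\rho_X]-C\theta\int\rho_X^2-2\tau N .
\end{equation}
Conversely, for every $\rho$ with $\int\rho\le N$ and ${\cal F}[\rho]<\infty$, there is a compactly supported $N$-atom state with
\begin{equation}\label{up}
\langle H\rangle\le{\cal F}[\rho]+C\theta\int\rho^2+C\tau N .
\end{equation}}

{\it Proof.} We begin with the kinetic energy. Let $T(\nu)$ be the lowest energy of $\nu$ hard spheres in $[0,\ell]^3$ with Neumann conditions. We pass to Dirichlet conditions by a folding argument, similar to the comparisons of boundary conditions in Refs.~\citen{Robinson} and \citen{BCS}.

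Let $P$ fold $[-s,\ell+s]$ onto $[0,\ell]$ by reflection at the end points. Let $\varphi(x)$ be symmetric about $\ell/2$, equal to $\sin[\pi(x+s)/4s]$ for $|x|\le s$, and equal to $1$ on $[s,\ell-s]$. The sum of $\varphi^2$ over the preimages of any point is $1$. From a state $\Psi$ in the cube we form
\begin{equation}\label{fold}
\Psi(P\bm r_1,\dots,P\bm r_\nu)\prod_j\varphi(x_j)\varphi(y_j)\varphi(z_j),
\end{equation}
with $P$ acting on each coordinate. This function is normalized and vanishes on the boundary of the larger cube. It obeys the hard-core condition because folding never increases distances. The cross terms in its kinetic energy cancel in the sum over preimages, so the energy increases by at most $3(\pi/4s)^2\nu\le2\tau\nu$. Repeating this state on a lattice of spacing $L$ gives
\begin{equation}\label{A}
L^3e(\nu/L^3)\le T(\nu)+2\tau\nu .
\end{equation}

In the other direction, divide a large box into cubes of side $\ell$ and discard the hard core between different cubes. This shows that $\ell^3e(n)$ is not below the convex envelope of $T$ at $\ell^3n$. Hence, whenever $e(n)<\infty$, there are integers $\nu_\pm\le C\ell^3$ and weights $t_\pm\ge0$ with $t_++t_-=1$ such that
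\begin{equation}\label{B}
\sum_\pm t_\pm\nu_\pm=\ell^3n,\qquad \sum_\pm t_\pm T(\nu_\pm)\le\ell^3e(n).
\end{equation}

We next need two properties of $D$. Consider two positive measures that give the same mass $m_\Gamma$ to each cube of a grid of side $d\le R$. By Eq.~(\ref{Wb}), the oscillation of $W$ between two cubes with centers a distance $r$ apart is at most $Cd/[r\max(r,R)^3]$ if $r\ge4d$, and at most $CR^{-3}$ otherwise. Its sum over one of the two cubes is at most $C/(d^2R)$. Using $2m_\Gamma m_{\Gamma'}\le m_\Gamma^2+m_{\Gamma'}^2$, we find that the two dipolar energies differ by at most
\begin{equation}\label{C}
C\,\frac dR\sum_\Gamma\frac{m_\Gamma^2}{d^3}.
\end{equation}
Also, the dilation $\rho\to\lambda^{-3}\rho(\bm r/\lambda)$ replaces $h_p(kR)$ in Eq.~(\ref{D}) with $\lambda^{-3}h_p(kR/\lambda)$. Since $|xh_p'|\le C$, it changes $D$ by at most $C\theta\int\rho^2$.

For the lower bound, we split the integral over $X$ according to which atoms lie in which cubes. On each part the kinetic energy is at least $\sum_\Gamma T(\nu_\Gamma)$ times the squared norm. By Eq.~(\ref{A}), this sum is at least $\int e(\rho_X)-2\tau N$. Equation~(\ref{C}) with $d=\ell\le\theta R$, followed by the dilation, bounds the dipolar energy below by $D[\rho_X]-C\theta\int\rho_X^2$. This proves Eq.~(\ref{low}). It also shows that $\rho_X<2$ wherever $\Psi\ne0$.

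For the upper bound, we group the cubes into cells of side $d=J\ell$, with $J=\lceil(\theta\tau)^{-1/3}\rceil$, so that $d\le2\theta R$. Let $\bar\rho$ be the cell average of $\rho$. In each cell we apply Eq.~(\ref{B}) with $n=\bar\rho$ and put $\nu_\pm$ atoms in each of $\lfloor t_\pm J^3\rfloor$ cubes. At most one cube is left over, and it stays empty. The resulting cell density $\rho'$ satisfies
\begin{equation}
0\le\bar\rho-\rho'\le C\theta\tau,\qquad \int(\bar\rho-\rho')^2\le C\theta\tau N .
\end{equation}
We dilate the grid by $\lambda$, center the folded ground state (\ref{fold}) in each occupied cube, and symmetrize the product. Atoms in different cubes are at least $1$ apart. By Eq.~(\ref{B}) and Jensen's inequality, the kinetic energy is at most $\int e(\rho)+2\tau N$.

By Eq.~(\ref{C}) on the dilated cells and the dilation bound, the dipolar energy is within $C\theta\int\rho^2$ of $D[\rho']$. Furthermore,
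\begin{equation}
|D[\rho']-D[\bar\rho]|\le C\|\bar\rho\|_2\|\bar\rho-\rho'\|_2\le C\theta\int\rho^2+C\tau N,
\end{equation}
and Eq.~(\ref{C}) gives $|D[\bar\rho]-D[\rho]|\le C\theta\int\rho^2$. At most $N$ atoms have been used. The remaining ones are placed in broad, widely separated wave packets at an arbitrarily small cost. This proves Eq.~(\ref{up}). $\square$

{\it Proof of Theorem 1.} We take $\theta=\tau=R^{-6/19}$. Since $\int\rho^2\le2N$ whenever ${\cal F}[\rho]$ is finite, the Lemma gives Eq.~(\ref{T1}). Equation~(\ref{Dlow}) gives ${\cal F}(N)\ge-BN$. The bound $B\le8\pi\epsilon$ is immediate, and Eq.~(\ref{LHY}) gives $B>0$ for $\epsilon>1$.

For the limit of large $N$, we use the cigar-shaped density
\begin{equation}\label{cigar}
\rho=n\,u(x/w,\,y/w,\,\alpha z/w),\qquad \alpha\le1/2,
\end{equation}
where $0\le u\le1$ and $\sqrt u$ is smooth with compact support. The multiplier in Eq.~(\ref{D}) is at most $-1+C(kR)^{2p}+3k_z^2/k^2$. In the scaled wave vector $\bm K$, we have $k\le K/w$ and $k_z^2/k^2=\alpha^2K_z^2/(K_\perp^2+\alpha^2K_z^2)$. Integrating against the rapidly decreasing $|\hat u|^2$ gives
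\begin{equation}\label{Dcigar}
D[\rho]\le-4\pi\epsilon\left\{1-C_u\left[(R/w)^{2p}+\alpha^2|\ln\alpha|\right]\right\}\int\rho^2 ,
\end{equation}
where $C_u$ depends on $u$. The last term is the familiar demagnetizing factor of a needle. We set $\alpha=R/w$ and fix $w$ by $\int\rho=N$, so that $w/R\to\infty$. Convexity gives $e(nu)\le u\,e(n)$, and therefore
\begin{equation}
\limsup\frac{{\cal F}(N)}N\le\frac{e(n)}n-4\pi\epsilon n\frac{\int u^2}{\int u}.
\end{equation}
Letting $u$ approach the indicator of a ball and optimizing over $n$ completes the proof. $\square$

We now turn to the dilute droplet, and write $\epsilon=1+\delta$ with small $\delta>0$. The GP-LHY functional of our model is
\begin{equation}\label{GPLHY}
{\cal E}[\rho]=\int\left(|\nabla\sqrt\rho|^2+4\pi\rho^2+4\pi\gamma\rho^{5/2}\right)+D[\rho],
\end{equation}
and $E_{\rm LHY}(N)\le0$ denotes its infimum for $\int\rho\le N$. In a long cigar of density $n$, its energy density is
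\begin{align}
4\pi n^2(\gamma\sqrt n-\delta)&=bn\,[G(n/n_*)-1],\label{bulk}\\
G(y)=1-3y+2y^{3/2}&=(1-\sqrt y)^2(1+2\sqrt y),
\end{align}
where
\begin{equation}\label{nb}
n_*=\frac{25\pi}{4096}\,\delta^2,\qquad b=\frac{25\pi^2}{3072}\,\delta^3 .
\end{equation}
The energy per atom thus has its minimum $-b$ at $n=n_*$.

Equation~(\ref{LHY}) says nothing about dense states, so we need a way to distinguish them from the droplet. We fix a smooth, radial, compactly supported function $0\le\zeta\le1$, equal to $1$ for $r\le4p$, and measure the crowding of a configuration by
\begin{equation}
Q(X)=R^{-6}\sum_{i,j}\zeta\left(\frac{\bm r_i-\bm r_j}R\right).
\end{equation}
Let $E_q(N)$ be the lowest energy of $H$ among states supported in $Q\le q$. We also define
\begin{equation}
N_p=R^3\delta^{3/2-3/(2p)}|\ln\delta|^{1/2}.
\end{equation}

{\bf Theorem 2.} {\it For each $p$ there is a constant $q>0$ such that the following hold as $\delta\to+0$, with $R\ge\delta^{-5}$ and $N\le R^3/\delta$.

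{\rm(a)} $E_q(N)=E_{\rm LHY}(N)+o(Nb)$.

{\rm(b)} If $N/N_p\to\infty$, then
\begin{equation}
E_q(N)=-Nb\,[1+o(1)].
\end{equation}
In every state supported in $Q\le q$ with this energy, all but a vanishing expected fraction of the atoms lie in cubes of side $\delta^{-49/19}$ whose density is $n_*[1+o(1)]$. If the LHY term is deleted from ${\cal E}$, its infimum divided by $Nb$ tends to $-\infty$.

{\rm(c)} If $N\le\sqrt q\,R^3$, then $E_q(N)=E(N)$. For any $N\le R^3/\delta$, add a sufficiently weak harmonic trap $V$, and let $\Psi$ be the ground state of $H+V$ restricted to $Q\le q$, with eigenvalue $E_V$. Then $\langle\Psi,H\Psi\rangle=E_q(N)+o(Nb)$. For small $\delta$ and all times $t$, the unrestricted evolution satisfies
\begin{equation}\label{life}
\|e^{-it(H+V)}\Psi-e^{-itE_V}\Psi\|\le(1+|t|)\,e^{-R^3}.
\end{equation}}

For $p\ge2$ we have $N_p\ll R^3$. In the range $N_p\ll N\le\sqrt q\,R^3$, the LHY liquid is then the true many-body ground state, with no restriction on the wave function. For the original cutoff, $p=1$, the liquid exists for $N_1\ll N\le R^3/\delta$ and lives for at least an exponentially long time. The trap serves only to make the spectrum discrete.

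{\it Proof.} We apply the Lemma with $\theta=\delta^{20/19}$ and $\tau=\delta^{58/19}$. Then $\tau^{-5/6}\theta^{-7/3}=\delta^{-5}$, $\ell=\delta^{-49/19}$, $\theta=o(\delta)$, and $\tau=o(b)$.

The first step is a lower bound on ${\cal G}$ for $Q\le q$. By Eq.~(\ref{LHY}), we can fix $n_1\in(0,1)$ such that $e(n)\ge4\pi n^2(1+\gamma\sqrt n/2)$ for $n\le n_1$. We write $\rho_X=\rho_1+\rho_2$ with $\rho_1=\min(\rho_X,n_1)$. Convexity gives
\begin{equation}
e(\rho_X)\ge e(\rho_1)+4\pi n_1\rho_2 .
\end{equation}
A ball of radius $2pR$ contains at most $\sqrt q\,R^3$ atoms, because every pair in it contributes $R^{-6}$ to $Q$. Together with $\rho_X<2$ and the Schwarz inequality, this gives $|\eta|*\rho_X\le Cq^{1/4}$. Equation~(\ref{Dlow}) then yields
\begin{equation}
D[\rho_X]\ge-4\pi\epsilon\int\rho_1^2-Cq^{1/4}\int\rho_2 .
\end{equation}
We also have $\rho_X^2\le\rho_1^2+4\rho_2$. We fix $q$ so small that $Cq^{1/4}\le\pi n_1$. For small $\delta$, the terms containing $\rho_2$ then have a nonnegative sum, and
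\begin{equation}\label{G1}
{\cal G}\ge\int\left[e(\rho_1)-(4\pi\epsilon+C\theta)\rho_1^2\right]-2\tau N .
\end{equation}

Where $\rho_X\le144n_*$, Eqs.~(\ref{LHY}) and (\ref{bulk}) show that the integrand is $b\rho_X[G(\rho_X/n_*)-1+o(1)]$, uniformly. Elsewhere $2\delta\le\gamma\sqrt{\rho_1}/4$, so the integrand is at least
\begin{equation}
4\pi\rho_1^2(\gamma\sqrt{\rho_1}/2-2\delta)\ge\pi\gamma\rho_1^{5/2}\ge\pi\gamma(n_1/2)^{5/2}\rho_X^{5/2}.
\end{equation}
In that region $b\rho_XG(\rho_X/n_*)\le4\pi\gamma\rho_X^{5/2}$. With $\kappa=(n_1/2)^{5/2}/4$, we obtain
\begin{equation}\label{G2}
{\cal G}\ge-Nb\,[1+o(1)]+\kappa b\int\rho_XG(\rho_X/n_*) .
\end{equation}
Since $G(y)\ge y^{3/2}-3$, it follows that
\begin{equation}\label{G3}
{\cal G}\ge c\int\rho_X^{5/2}-CN\delta^3 .
\end{equation}
We will also use H\"older's inequality in the form
\begin{equation}\label{Hol}
\int\rho^2\le N^{1/3}\left(\int\rho^{5/2}\right)^{2/3}.
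\end{equation}
Finally, counting pairs in any grid of side $d\le R$ with occupation numbers $m_\Gamma$ gives
\begin{equation}\label{Qb}
Q\le CR^{-3}\sum_\Gamma m_\Gamma^2/d^3 .
\end{equation}

To prove (a), let ${\cal E}_0$ be ${\cal E}$ without its gradient term. Call $\rho$ dilute if $\int\rho\le N$ and $\int\rho^{5/2}\le CN\delta^3$. Such a density satisfies $\int\rho^2\le CN\delta^2$, and
\begin{equation}
|W|*\rho\le\|W\|_{5/3}\|\rho\|_{5/2}\le CR^{-6/5}(N\delta^3)^{2/5}\le C\delta^{4/5}.
\end{equation}
Replace it by $\tilde\rho=\min(\rho,\delta^{1/2})$. Per unit mass removed, the local terms of ${\cal F}$ and ${\cal E}_0$ decrease by at least $4\pi\delta^{1/2}$, while $D$ increases by at most $C\delta^{4/5}$. Hence this truncation does not raise either functional, and Eq.~(\ref{LHY}) gives
\begin{equation}\label{cmp}
{\cal F}[\tilde\rho]={\cal E}_0[\tilde\rho]+o(Nb).
\end{equation}
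The gradient term can be restored by convolving $\tilde\rho$ with a Gaussian of width $s$. By convexity, the gradient term is then at most $CN/s^2=C\tau N$, and the local terms do not increase. By Eq.~(\ref{D}), $D$ changes by at most $C(s/R)^2\int\tilde\rho^2$. Thus ${\cal E}_0[\tilde\rho]\ge E_{\rm LHY}(N)-o(Nb)$.

Now take a configuration with $Q\le q$. Either ${\cal G}\ge0\ge E_{\rm LHY}(N)$, or $\rho_X$ is dilute by Eq.~(\ref{G3}). In the second case, the preceding estimates give ${\cal G}\ge E_{\rm LHY}(N)-o(Nb)$. This is the lower bound in (a).

For the upper bound, take a near-minimizer of ${\cal E}$ with ${\cal E}[\rho]\le0$. Equation~(\ref{Dlow}) gives $\gamma\int\rho^{5/2}\le\delta\int\rho^2$, so $\rho$ is dilute by Eq.~(\ref{Hol}). Equations~(\ref{up}) and (\ref{cmp}), applied to $\tilde\rho$, give a state of energy at most $E_{\rm LHY}(N)+o(Nb)$. By Eq.~(\ref{Qb}) on the dilated cells, this state is supported in
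\begin{equation}
Q\le CR^{-3}\int\tilde\rho^2+NR^{-6}\le C\delta<q .
\end{equation}
This proves (a).

For (b), we use the cigar (\ref{cigar}) with $n=\sigma n_*$, $\sigma$ fixed, and
\begin{equation}
w=\Lambda R\,\delta^{-1/(2p)},\qquad \alpha=\Lambda^{-1}(\delta/|\ln\delta|)^{1/2}.
\end{equation}
The condition $\int\rho=N$ makes $\Lambda^4$ proportional to $N/N_p$, so $\Lambda\to\infty$. The square bracket in Eq.~(\ref{Dcigar}) is therefore $o(\delta)$, and the gradient term is $O(N/w^2)=o(Nb)$. Hence
\begin{equation}\label{trial}
\frac{{\cal E}[\rho]}{Nb}\le\frac{-3\sigma\int u^2+2\sigma^{3/2}\int u^{5/2}}{\int u}+o(1).
\end{equation}
For $\sigma=1$ and $u$ approaching the indicator of a ball, the right-hand side approaches $-1$. Part (a) and Eq.~(\ref{G2}) now give $E_q(N)=-Nb[1+o(1)]$.

In a state with this energy, Eq.~(\ref{G2}) also gives
\begin{equation}
\Bigl\langle\sum_\Gamma\nu_\Gamma\,G\bigl(\nu_\Gamma/L^3n_*\bigr)\Bigr\rangle=o(N).
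\end{equation}
Since $G$ is bounded away from zero outside any neighborhood of $1$, and $L/\ell\to1$, the statement on the density follows. Without the LHY term, the $\sigma^{3/2}$ term in Eq.~(\ref{trial}) is absent, and $\sigma$ can be taken arbitrarily large. This proves (b).

The first statement in (c) follows from $Q\le N^2/R^6$. The trial states have compact support, so a sufficiently weak trap gives $E_V\le E_q(N)+o(Nb)$. As $V\ge0$, this proves the statement on $\langle\Psi,H\Psi\rangle$.

To obtain the lifetime, we show that the droplet is surrounded by an energy barrier. If $q/4\le Q\le q$, Eq.~(\ref{Qb}) gives $\int\rho_X^2\ge cR^3$. Equation~(\ref{Hol}) and $N\le R^3/\delta$ then give $\int\rho_X^{5/2}\ge c\delta^{1/2}R^3$. Since $N\delta^3\le\delta^2R^3$, Eq.~(\ref{G3}) yields
\begin{equation}
{\cal G}\ge\Delta\equiv c\,\delta^{1/2}R^3\qquad(q/4\le Q\le q),
\end{equation}
while $E_V\le\Delta/2$.

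We bound the tunneling by Agmon's method~\cite{Agmon}. For a Lipschitz function $f=f(Q)$, the eigenvalue equation gives
\begin{equation}\label{Ag}
\langle f\Psi,(H+V-E_V)f\Psi\rangle=\int f'^2|\nabla Q|^2|\Psi|^2 ,
\end{equation}
where $\nabla$ is the $3N$-dimensional gradient. Because of the hard core, at most $CR^3$ atoms lie within the range of $\zeta$ from any given atom. Hence $|\nabla Q|^2\le CN/R^8\le M\equiv C/(\delta R^5)$ and $|\nabla^2Q|\le CN/R^5$.

Take $f=0$ for $Q\le q/4$ and $f=e^{\beta(Q-q/4)}-1$ otherwise, with $\beta^2=\Delta/(8M)$. Since $|f'|\le\beta(f+1)$, Eq.~(\ref{Ag}) gives
\begin{equation}
\frac\Delta2\|f\Psi\|^2\le\frac\Delta4\left(\|f\Psi\|^2+1\right),
\end{equation}
so that $\|f\Psi\|\le1$. Now $\beta=c\delta^{3/4}R^4\ge cR^{77/20}$. The probability of $Q\ge q/2$ is therefore at most $\exp(-cR^{77/20})$.

Next apply Eq.~(\ref{Ag}) with $f$ rising from $0$ at $q/2$ to $1$ at $3q/4$, and bound the dipolar energy by $CN^2/R^3$. This shows that the integral of $|\nabla\Psi|^2$ over $Q\ge3q/4$ obeys the same exponential bound, up to a power of $R$. Let $\omega(Q)$ be smooth, equal to $1$ for $Q\le3q/4$ and to $0$ for $Q\ge7q/8$. Then $\omega\Psi$ lies in the domain of the unrestricted operator, and
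\begin{equation}
(H+V-E_V)\,\omega\Psi=-2\nabla\omega\cdot\nabla\Psi-(\nabla^2\omega)\Psi .
\end{equation}
For small $\delta$, both this vector and $\Psi-\omega\Psi$ have norm below $e^{-R^3}/2$. Duhamel's formula gives Eq.~(\ref{life}). $\square$

We now discuss the role of the cutoff. Because $W$ is bounded, the mean-field energy with the cutoff is already bounded below by $-CN^2/R^3$. A finite peak density in a simulation with a cutoff therefore does not by itself identify the stabilizing mechanism. Theorem 2(b) separates the two effects. With the same cutoff, the mean-field binding energy exceeds that of the dilute many-body state by a diverging factor, and the LHY term removes the discrepancy.

The cutoff also affects the LHY coefficient. In the theory of Refs.~\citen{Wachtler} and \citen{Lima}, $\gamma$ is multiplied by a factor $F(\epsilon)$, with $F(1)=3^{5/2}/6$. This factor comes from fluctuations on the scale of the healing length $\xi=(8\pi n)^{-1/2}$. In Theorem 2, $\xi$ is of order $1/\delta\ll R$, so these fluctuations do not feel the DDI and the factor is $1$. The density $n_*$ is consequently $27/4$ times the cutoff-free prediction near threshold. The parameters and peak density quoted in Ref.~\citen{Saito} correspond to $\delta\simeq0.87$ and $R\simeq62a\simeq4\xi$. They lie outside our asymptotic regime, but this comparison suggests that a test of $F(\epsilon)$ requires a cutoff radius well below $\xi$.

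The results have three limitations. First, our method does not reach $R\lesssim\xi$, where the factor $F(\epsilon)$ should appear, and the exponents in our conditions on $R$ have not been optimized. Second, we determine the energy and the local density, but not the overall shape of the liquid or the number of its pieces. Third, for $N>\sqrt q\,R^3$ we have not excluded a dense state of lower energy. It would be excluded if $\inf_{n\ge n'}e(n)/(4\pi n^2)>1$ for every $n'>0$. In that case Eq.~(\ref{G2}) follows directly from Eq.~(\ref{Dlow}) for all configurations, and (a) and (b) hold for $E(N)$ itself, including $p=1$. This inequality is in line with diffusion Monte Carlo data for hard spheres~\cite{Giorgini}, but we have neither proved it nor used it in the theorems.

In conclusion, we have proved that quantum fluctuation stabilizes a self-bound liquid of dipolar hard-sphere bosons when the cutoff radius is large. The ground-state energy is given by the hard-sphere density functional for every dipole strength and atom number. Near the collapse threshold, the liquid has density $25\pi(\epsilon_{dd}-1)^2/(4096a^3)$ and binding energy $25\pi^2\hbar^2(\epsilon_{dd}-1)^3/(6144ma^2)$ per atom. In this regime, the qualitative agreement between the many-body and GP-LHY descriptions observed by PIMC becomes an asymptotically exact statement.

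\end{document}
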